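\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Det}{\mathit{Det}}
\newcommand{\Per}{\mathit{Per}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}

\begin{document}

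\title{{\bf Permanent versus determinant:\\ optimal stretching factors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S(\Det_n)$ be the monoid of highest weights in the coordinate ring of the orbit closure of the $n$ by $n$ determinant. B\"urgisser, H\"uttenhain and Ikenmeyer showed that every partition with at most $n$ parts has a multiple in this monoid. We prove that $\lcm(2,n)\cdot\la$ lies in $S(\Det_n)$ for every partition $\la$ with at most $n^2/(13\log_2 n)^4$ parts. The factor is the smallest possible, and the number of parts is optimal up to a polylogarithmic factor. For the highest weights of the padded $m$ by $m$ permanent we show that the factor~$2$ suffices as soon as $n\ge 6m$.
\end{abstract}

\section{Introduction}

The {\em determinantal complexity} $\dc(f)$ of a polynomial $f$ is the least $n$ such that $f$ is the determinant of an $n$ by $n$ matrix of affine linear forms. Valiant~\cite{Val} conjectured that the determinantal complexity of the $m$ by $m$ permanent $\per_m$ is not bounded by any polynomial in~$m$.

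Mulmuley and Sohoni~\cite{MS1,MS2} proposed to study this conjecture by means of the group $G:=\Gl_{n^2}(\C)$, which acts on the forms of degree~$n$ in $n^2$ variables. Write $\Det_n$ for the orbit closure of the determinant and, for $n>m$, write $\Per_{n,m}$ for the orbit closure of the {\em padded permanent} $Y^{n-m}\per_m$. If $\Per_{n,m}\not\subseteq\Det_n$, then $\dc(\per_m)>n$. This noncontainment holds for $n<m^2/2$ by~\cite{LMR}, and a recent preprint~\cite{OAI} extends it to $n<cm^3$ for a constant $c>0$.

Let $V_G(\la)$ be the irreducible $G$-module belonging to the partition~$\la$. We write $|\la|$ for the size of $\la$ and $\ell(\la)$ for the number of its nonzero parts. For an orbit closure $Z$ with coordinate ring $\Oh(Z)$, the set
$$
 S(Z):=\{\la \mid V_G(\la)^* \mbox{ occurs in } \Oh(Z)\}\subseteq\Z^{n^2}
$$
is a monoid. An element of $S(\Per_{n,m})\setminus S(\Det_n)$ is called an {\em obstruction}. Its existence proves that $\Per_{n,m}\not\subseteq\Det_n$.

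Every $\la\in S(Z)$ occurs in a plethysm $\Sym^d\Sym^n\C^{n^2}$, so that
\begin{equation}\label{eq:pleth}
 |\la|=nd \quad\mbox{and}\quad \ell(\la)\le d .
\end{equation}
By \cite[\S6.3]{BLMW} and \cite{KL}, a partition $\la\in S(\Per_{n,m})$ of size $nd$ also satisfies
\begin{equation}\label{eq:KL}
 \ell(\la)\le m^2+1 \quad\mbox{and}\quad |\la|-\la_1\le md .
\end{equation}

The {\em saturation} $\Sat(S)$ of a monoid $S\subseteq\Z^{n^2}$ consists of those elements of the group $S-S$ that have a positive multiple in~$S$. The elements of $\Sat(S)\setminus S$ are the {\em holes} of~$S$. B\"urgisser, H\"uttenhain and Ikenmeyer~\cite[Thm.~1]{BHI} proved that
\begin{equation}\label{eq:BHI}
 \{\la \mid \ell(\la)\le n,\ |\la|\equiv 0 \bmod n\}\subseteq\Sat(S(\Det_n)) \qquad\mbox{for $n>2$.}
\end{equation}
They concluded that obstructions are holes if $n\ge m^2+1$. Their bound on the {\em stretching factor}, that is, on the multiple needed to reach $S(\Det_n)$, is $2n^{n^2-2n}$.

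Our main result determines the best uniform stretching factor, for partitions of nearly quadratic length.

\begin{theorem}\label{th:main}
Let $n>2$ and let $\la$ be a partition with $\ell(\la)\le n^2/(13\log_2 n)^4$. Then
$$
 \lcm(2,n)\cdot\la\in S(\Det_n).
$$
If in addition $n$ divides $|\la|$, then $\la\in\Sat(S(\Det_n))$.
\end{theorem}

No smaller factor works, even for partitions with at most two parts (Remark~\ref{re:opt}), and the length can never exceed~$n^2$. We have not optimized the constants: the bound on $\ell(\la)$ overtakes $n$ at about $n=2^{36}$.

For the partitions that come from the permanent we obtain a constant factor, in a range of $n$ that is optimal up to a constant.

\begin{theorem}\label{th:per}
If $n\ge 6m$, then $2\la\in S(\Det_n)$ for all $\la\in S(\Per_{n,m})$, and every obstruction is a hole of $S(\Det_n)$.
\end{theorem}

In particular, obstructions of the form $k\la$, with $k$ even and $\la\in S(\Per_{n,m})$, cannot even prove $\dc(\per_m)>6m$.

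\subsection{Related work}

The closest predecessor of Theorem~\ref{th:main} is the following result from~\cite{Kum}. It depends on the conjecture of Alon and Tarsi~\cite{AT} that, for even~$n$, the numbers of even and of odd latin squares of order~$n$ differ.

\begin{theorem}[Kumar]\label{th:kumar}
Suppose that $n$ is even and the Alon--Tarsi conjecture is true in order~$n$. Then $\ell(\la)\le n$ implies $n\la\in S(\Det_n)$.
\end{theorem}

For large $n$, Theorem~\ref{th:main} removes the hypothesis and replaces the length~$n$ by $n^{2-o(1)}$. Both \cite{BHI} and \cite{Kum} restrict functions to the variety of products of $n$ linear forms, on which no partition with more than $n$ parts occurs. We work with the determinant itself.

For even~$n$, the function behind Theorems~\ref{th:main} and~\ref{th:kumar} is Cayley's first hyperdeterminant, the invariant of least degree of forms in $k$ variables~\cite{Howe}. B\"urgisser and Ikenmeyer~\cite{BI} asked whether it is nonzero at the determinant when $k=n^2$, and confirmed this for $n=2,4$. The values that we compute for smaller~$k$ are signed counts of partial latin cubes. Such counts were studied by Amanov and Yeliussizov~\cite{AY} in connection with Kronecker coefficients. As with the Alon--Tarsi conjecture, the difficulty is cancellation. We avoid it by constructing a support that admits only one partial latin cube, up to renaming the symbols. The last step of that argument forces equality through a vanishing sum of squares, a device familiar from Behrend~\cite{Beh} and Strassen~\cite{Str}.

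B\"urgisser, Ikenmeyer and Panova~\cite{BIP}, building on~\cite{IP}, proved that there are no obstructions at all if $n\ge m^{25}$. Theorem~\ref{th:per} has a weaker conclusion, but applies from $n=6m$ on. We take from these papers the idea of assembling a partition from blocks with a long first row. The blocks with $k$ rows and even width~$w$ in~\cite{BIP} require $n\ge kw$, while ours require only $n\ge w+2\sqrt{k}$. The idea of pairing equal columns in order to obtain a sum of squares is due to B\"urgisser, Christandl and Ikenmeyer~\cite{BCI}.

We were not able to remove the logarithms in Theorem~\ref{th:main}, nor the factor~$2$ in Theorem~\ref{th:per}. The first of the following questions contains the one from~\cite{BI}.

\begin{problem}
Is $\lcm(2,n)\cdot\la\in S(\Det_n)$ for all $\la$ with $\ell(\la)\le n^2$? Is there a constant $C$ such that $S(\Per_{n,m})\subseteq S(\Det_n)$ for all $n\ge Cm$?
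\end{problem}

\section{Preliminaries}

Put $M:=\C^{n\times n}$ and $N:=n^2$. We denote by $I\in M$ the unit matrix and by $E_{r,c}$ the matrix units. Let $D_t$ be the symmetric $tn$-linear form on $M$ with $D_t(y,\ldots,y)=\det(y)^t$, and write $D:=D_1$.

The map
$$
 M^N\to\Det_n,\quad (y_1,\ldots,y_N)\mapsto\det(X_1y_1+\cdots+X_Ny_N)
$$
is $G$-equivariant and has a dense image. It identifies $\Oh(\Det_n)$ with the algebra $R$ of polynomial functions on $M^N$ generated by the $D(y_{i_1},\ldots,y_{i_n})$. Note that $R$ also contains the functions $D_t(y_{i_1},\ldots,y_{i_{tn}})$.

We call a nonzero $F\in R$ a {\em highest weight vector of weight $\la$} if $F$ is homogeneous of degree $\la_i$ in $y_i$ for each~$i$, and is unchanged when a multiple of $y_i$ is added to $y_j$ for $i<j$. Such an $F$ exists iff $\la\in S(\Det_n)$. For example, $\det(y_1)$ shows that $(n)\in S(\Det_n)$. We refer to~\cite{FH} for the standard facts on representations used here.

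Our first lemma allows us to test a highest weight vector with different matrices in each column of the Young diagram. Let $\mu$ be a partition with $k\le N$ parts and column lengths $\mu'_c$. An {\em array} $y=(y^c_i)$ assigns a matrix $y^c_i\in M$ to each box $(i,c)$ of~$\mu$. We call it {\em uniform} if $y_i^c=y_i$ does not depend on~$c$. Given symmetric $\mu_i$-linear forms $\tau_i$ on $M$, we define
\begin{equation}\label{eq:Delta}
 \Delta(y):=\sum_{\sigma_1,\ldots,\sigma_{\mu_1}}\ \prod_{c=1}^{\mu_1}\sgn(\sigma_c)\
 \prod_{i=1}^k\tau_i\big(y^1_{\sigma_1(i)},\ldots,y^{\mu_i}_{\sigma_{\mu_i}(i)}\big),
\end{equation}
where $\sigma_c$ runs over the permutations of $\{1,\ldots,\mu'_c\}$. This function is multilinear, and it is alternating in the entries of each column.

\begin{lemma}\label{le:uniform}
If $\Delta(y)\ne0$ for some array $y$, then $\Delta$ is nonzero at a uniform array. If all entries in the first row of $y$ equal~$x$, then the uniform array can be chosen with the same first row.
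\end{lemma}

\begin{proof}
We regard $\Delta$ as a linear form on $T:=\bigotimes_c\bigwedge^{\mu'_c}M$, and arrays as elements of~$T$. As a $\Gl(M)$-module, $T=C\oplus C'$. Here $C$ is the span of the uniform arrays, which is irreducible of type~$\mu$, and all types in $C'$ are strictly dominated by~$\mu$. The assignment $\tau_1\ot\cdots\ot\tau_k\mapsto\Delta$ defines an equivariant map $\bigotimes_i\Sym^{\mu_i}M^*\to T^*$. By Pieri's rule, all types in $\bigotimes_i\Sym^{\mu_i}M$ dominate~$\mu$. Hence $\Delta$ vanishes on $C'$, which proves the first claim.

For the second claim, write $M=\C x\oplus W$ and let $\C^*$ act by scaling $x$ and fixing~$W$. The array $y$ lies in the eigenspace $E\subseteq T$ of weight~$\mu_1$. Since $E=(E\cap C)\oplus(E\cap C')$, the form $\Delta$ is nonzero on $E\cap C$. By the branching rule, $E\cap C$ is an irreducible $\Gl(W)$-module, of type $(\mu_2,\ldots,\mu_k)$. So it is spanned by the uniform arrays with $y_1=x$.
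\end{proof}

We call a family of $tn$ cells $(r_s,c_s)\in\{1,\ldots,n\}^2$ {\em balanced} if each row and each column of the $n$ by $n$ grid contains exactly $t$ of them, counted with multiplicity.

\begin{lemma}\label{le:balanced}
Let $t\in\{1,2\}$. The value of $D_t$ at the matrices $E_{r_s,c_s}$ is nonzero iff the family of cells $(r_s,c_s)$ is balanced.
\end{lemma}

\begin{proof}
The value is a positive multiple of the coefficient of $\prod_s X_{r_s,c_s}$ in $\det(X)^t$. This gives the necessity, and also the sufficiency for $t=1$.

For $t=2$, a balanced family is the edge set of a $2$-regular bipartite multigraph, hence a disjoint union of even cycles. The coefficient is the sum of $\sgn(\pi)\sgn(\pi')$ over all pairs of permutations whose graphs add up to this multigraph. Such pairs exist, and any two of them differ by exchanging the edges of $\pi$ and $\pi'$ along some of the cycles. An exchange along a cycle of length $2l$ multiplies both signs by $(-1)^{l-1}$. So all terms of the sum are equal.
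\end{proof}

\section{Proofs}

Let $k\times a:=(a,\ldots,a)$ be the rectangular partition with $k$ parts. Since $S(\Det_n)$ is a monoid, the first assertion of Theorem~\ref{th:main} comes down to the following statement on rectangles.

\begin{theorem}\label{th:rect}
Let $b\ge1$ be an integer, $n\ge 80(b+1)^2\,2^b$, and $1\le k\le 4^b$. Then $k\times\lcm(2,n)\in S(\Det_n)$.
\end{theorem}

We first reduce this to combinatorics. Define $t\in\{1,2\}$ by $tn=\lcm(2,n)$. A {\em system} consists of $tn$ {\em slots}, a set $\cZ$ of $k$ {\em labels}, and a cell $(r_s(z),c_s(z))$ for each slot~$s$ and each label~$z$. A {\em labeling} $(z_s)$ assigns a label to each slot. We call it balanced if the family of cells $(r_s(z_s),c_s(z_s))$ is balanced. A {\em decomposition} is a list of $k$ balanced labelings $(z^1_s),\ldots,(z^k_s)$ such that $\{z_s^1,\ldots,z_s^k\}=\cZ$ for every slot~$s$. The system is {\em rigid} if the constant labelings are balanced and every decomposition consists of constant labelings.

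\begin{proposition}\label{pro:reduce}
If there is a rigid system with $k\le N$ labels, then $k\times tn\in S(\Det_n)$.
\end{proposition}

\begin{proof}
In~\eqref{eq:Delta} take $\mu=k\times tn$ and $\tau_i=D_t$. Index the rows of $\mu$ by the labels and its columns by the slots, and put $y^s_z:=E_{r_s(z),c_s(z)}$. By Lemma~\ref{le:balanced}, the term of $(\sigma_s)$ is nonzero iff the labelings $z_s^i:=\sigma_s(i)$ form a decomposition. By rigidity, this happens iff all $\sigma_s$ are equal. As $tn$ is even, we obtain
$$
 \Delta(y)=k!\,\prod_{z\in\cZ}D_t\big((y^s_z)_s\big)\ne0 .
$$
By Lemma~\ref{le:uniform}, the restriction of $\Delta$ to the uniform arrays is nonzero. It lies in $R$ and is a highest weight vector of weight $k\times tn$.
\end{proof}

We now construct a rigid system under the assumptions of Theorem~\ref{th:rect}. The idea is as follows. A label will be a pair $(u,v)$. It rotates the rows by $u$ and the columns by~$v$, inside small cyclic blocks. In a balanced labeling, the mean of the numbers $u_s$ is then determined by the number of slots that wrap around the end of their block. We add counting constraints that force this mean to be an integer~$u^*$ whose binary digits are read from a few special slots. Any two digits are read together by one slot, so we know the second moment of $u^*$ over a decomposition. It leaves no room for the $u_s$ to deviate from their mean.

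\medskip\noindent{\bf Labels and rings.}
Put $h:=2^b$ and $q:=2(b+1)^2$, so that $n\ge 40qh$. Let $\cZ$ be any set of $k$ pairs $z=(u,v)\in\{0,\ldots,h-1\}^2$. We define the cells for all $h^2$ pairs. We write $u[\beta]$ for the binary digits of~$u$, where $0\le\beta<b$.

Split the $n$ rows into $8q$ {\em rings}. All of them have size $5h$, except the last one, which may be larger. The first $4q$ rings form the {\em front} and the others form the {\em back}. The rows in a ring of size $\rho$ get the {\em addresses} $0,\ldots,\rho-1$. Each row has $t$ {\em places}, which inherit its ring and its address. A place is {\em low} if its address is less than $4h$, and {\em high} if its address is at least $\rho-h$. No place is both. We organize the columns in the same way.

Each slot will get one row place and one column place, called its {\em homes}, such that every place is the home of exactly one slot. For each pair $z=(u,v)$ we will have a bijection $\pi_z$ from the slots to the row places. It sends each slot to its row home, apart from the moves described below. If $\pi_z(s)$ has the address $a$ in a ring of size~$\rho$, we define $r_s(z)$ to be the row of that ring with the address $a+u \bmod\rho$. The column $c_s(z)$ is defined likewise, with $v$ in place of~$u$. Thus constant labelings are balanced.

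\medskip\noindent{\bf Circuits.}
A {\em row circuit} is a cyclic sequence $(T_1,\ldots,T_l)$ of disjoint sets of slots, together with a function $\e_s(z)\in\{0,1\}$ for each of these slots, called its {\em switch}. We require that, for each~$z$, the sum $\sum_{s\in T_j}\e_s(z)$ does not depend on~$j$. The row homes of $T_j$ are low places in a ring of size $5h$, and no other set of any row circuit uses this ring. In particular, we need $|T_j|\le 4th$.

The map $\pi_z$ moves the slots $s\in T_j$ with $\e_s(z)=1$ bijectively to the homes of the slots $s'\in T_{j+1}$ with $\e_{s'}(z)=1$. If consecutive sets of a circuit carry the same switches with the same multiplicities, we give corresponding slots the same address and move each slot to the home of its counterpart. These moves do not change the address. {\em Column circuits} are defined in the same way.

\medskip\noindent{\bf The wiring.}
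Define $e\in\{2,3\}$ by $2^e=4t$. We introduce the following pairwise disjoint families of slots, where $0\le\beta,\gamma<b$:
\begin{itemize}
\item single slots $s_{\beta\gamma}$;
\item sets $K_{\beta,j}$ for $0\le j\le\beta+e$, and sets $K'_{\beta,j},K''_{\beta,j}$ for $0\le j<\beta+e$, each of size~$2^j$;
\item sets $H_1,\ldots,H_{2q}$ of size $4th$, where the row homes of $H_j$ are the high places of the rings $4j-3,\ldots,4j$.
\end{itemize}
For a slot $s\in H_j$ whose row home has the address $a$ in a ring of size~$\rho$, put $w_s(z):=1$ if $a+u\ge\rho$, and $w_s(z):=0$ otherwise. Put $K:=\bigcup_\beta K_{\beta,\beta+e}$. We install the following circuits.
\begin{enumerate}
\item[(A)] For each $\beta$, the row circuit $(\{s_{\beta0}\},\ldots,\{s_{\beta,b-1}\},K_{\beta,0})$, in which all switches equal $u[\beta]$. For each $\gamma$, the column circuit $(\{s_{0\gamma}\},\ldots,\{s_{b-1,\gamma}\})$, in which all switches equal $u[\gamma]$.
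\item[(B)] For each $\beta$ and $0\le j<\beta+e$, the column circuit $(K_{\beta,j},K'_{\beta,j},K''_{\beta,j})$ and the row circuit $(K'_{\beta,j}\cup K''_{\beta,j},K_{\beta,j+1})$. All their switches equal $u[\beta]$.
\item[(C)] The column circuit $(K,H_{2q},H_{2q-1},\ldots,H_1)$. The switch is $u[\beta]$ on $K_{\beta,\beta+e}$, and it is $w_s$ for $s\in H_j$. In each set of this circuit the switches sum to $4tu$. We choose the moves from $K$ to $H_{2q}$ and from $H_1$ to $K$ arbitrarily, but depending only on~$u$.
\end{enumerate}
Then we install, on new slots, the {\em mirror image} of all this, in which rows are exchanged with columns and $u$ is exchanged with~$v$.

The circuits (A) and (B) and their mirror images are placed in the front. There are at most $b(b+5)/2$ pairs $(\beta,j)$ in~(B). So the number of rings required, among the rows and also among the columns, is at most
$$
 b(b+1)+b^2+\tfrac52\,b(b+5)\le 8(b+1)^2=4q .
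$$
The circuit (C) and its mirror image are placed in the back, where each requires $2q+1\le 4q-1$ rings. All sets have at most $4th$ elements.

Each slot introduced so far has now received exactly one row home and exactly one column home. Hence equally many row places and column places remain. We pair them arbitrarily to form the remaining slots, which never move. This completes the construction. We record two of its properties.
\begin{enumerate}
\item[(P1)] Every move goes from a low place to a low place. It stays within the front or within the back, and it involves only rings of size~$5h$.
\item[(P2)] A move changes the column address of a slot $s$ only if $s\in K\cup H_1$. Such a slot has its column home in the back and its row home in the front, and the change depends only on~$u$. The mirror statement holds for row addresses.
\end{enumerate}

\begin{lemma}\label{le:count}
Let $(z_s)$ be a balanced labeling, $z_s=(u_s,v_s)$. There is an integer $0\le u^*<h$ such that
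\begin{align}
 &u_{s_{\beta\gamma}}[\beta]=u^*[\beta],\quad u_{s_{\beta\gamma}}[\gamma]=u^*[\gamma] &&\mbox{for all $\beta,\gamma$,}\label{eq:digits}\\
 &\textstyle\sum_{s\in H_j}w_s(z_s)=4tu^* &&\mbox{for all $j$.}\label{eq:wraps}
\end{align}
The mirror statements hold for an integer $0\le v^*<h$.
\end{lemma}

\begin{proof}
A ring of size $\rho$ receives $t\rho$ cells of the labeling, and this is also the number of slots that are at home in it. Rotations do not change the ring. So the number of slots that move into a ring equals the number that move out. This means that, in every circuit, $\sum_{s\in T_j}\e_s(z_s)$ does not depend on~$j$.

Define $u^*$ by $u^*[\beta]:=u_{s_{\beta\beta}}[\beta]$. The circuits (A) give~\eqref{eq:digits}, as well as the case $j=0$ of
$$
 \sum_{s\in K_{\beta,j}}u_s[\beta]=2^j\,u^*[\beta].
$$
The circuits (B) give the other cases by induction on~$j$. Hence the switches of $K$ in the circuit (C) sum to $\sum_\beta2^{\beta+e}u^*[\beta]=4tu^*$, and \eqref{eq:wraps} follows.
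\end{proof}

\begin{proposition}\label{pro:rigid}
The system constructed above is rigid.
\end{proposition}

\begin{proof}
Let $\cU$ be either the set of slots with row home in the front, or the set of slots with row home in the back. Let $a_s$ be the address of the row home of~$s$, and let $\rho_s$ be the size of its ring. Write $a_s+\delta_s(z)$ for the address of $\pi_z(s)$. Put $w_s:=0$ for the slots outside the sets~$H_j$. By (P1), the row $r_s(z)$ lies in a ring of size $\rho_s$ and has the address
$$
 a_s+\delta_s(z)+u-\rho_s\,w_s(z).
$$

Consider a balanced labeling. For $s\in\cU$, the rows $r_s(z_s)$ run $t$ times through the rows of the front or of the back, respectively. The same is true of the row homes. We sum the quotient of address and ring size over both families and obtain
$$
 \sum_{s\in\cU}\frac{\delta_s(z_s)+u_s}{\rho_s}=\sum_{s\in\cU}w_s(z_s)=4qt\,u^*,
$$
where the last equality comes from~\eqref{eq:wraps}. Since $\sum_{s\in\cU}1/\rho_s=4qt$, this reads
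\begin{equation}\label{eq:mean}
 \sum_{s\in\cU}\frac{u_s-u^*}{\rho_s}=-\sum_{s\in\cU}\frac{\delta_s(z_s)}{\rho_s}.
\end{equation}

Now take a decomposition $z^i_s=(u^i_s,v^i_s)$, $1\le i\le k$. Let $z^*_i=(u_i^*,v_i^*)$ be the pair that Lemma~\ref{le:count} provides for the $i$th labeling. The slot $s_{\beta\gamma}$ receives each label once, so \eqref{eq:digits} gives
$$
 \sum_{i=1}^k u_i^*[\beta]\,u_i^*[\gamma]=\sum_{(u,v)\in\cZ}u[\beta]\,u[\gamma].
$$
Multiplying by $2^{\beta+\gamma}$ and summing over $\beta,\gamma$, we get
\begin{equation}\label{eq:moment}
 \sum_{i=1}^k (u_i^*)^2=\sum_{(u,v)\in\cZ}u^2=\sum_{i=1}^k (u_s^i)^2 \qquad\mbox{for every slot $s$.}
\end{equation}
Suppose that the right-hand side of~\eqref{eq:mean} vanishes for each of the $k$ labelings. Then \eqref{eq:mean} and \eqref{eq:moment} imply
$$
 \sum_{i=1}^k\sum_{s\in\cU}\frac{(u^i_s-u^*_i)^2}{\rho_s}
 =\sum_{s\in\cU}\sum_{i=1}^k\frac{(u^i_s)^2-(u^*_i)^2}{\rho_s}
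 -2\sum_{i=1}^k u_i^*\sum_{s\in\cU}\frac{u^i_s-u_i^*}{\rho_s}=0,
$$
and hence $u^i_s=u^*_i$ for all $i$ and all $s\in\cU$.

In the front we have $\delta_s=0$ by (P2). Thus $u_s^i=u_i^*$ for all slots with row home in the front. By the mirror argument, $v_s^i=v_i^*$ for all slots with column home in the front.

Now let $\cU$ belong to the back. If the function $\delta_s$ is not identically zero, then by (P2) it depends only on $v$, and $s$ has its column home in the front. The previous paragraph therefore shows that $\delta_s(z_s^i)=\delta_s(z_i^*)$ for all $s\in\cU$. Moreover, $\sum_{s\in\cU}\delta_s(z^*_i)/\rho_s=0$, because $\pi_{z_i^*}$ maps $\cU$ bijectively onto the row places of the back. So the right-hand side of~\eqref{eq:mean} vanishes again.

We conclude that $u_s^i=u_i^*$ for all slots and, by the mirror argument, $v_s^i=v_i^*$ for all slots. Hence all $k$ labelings are constant.
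\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rect}]
Combine Propositions~\ref{pro:reduce} and~\ref{pro:rigid}.
\end{proof}

We turn to partitions with a long first row. Here no logarithms are lost. Theorem~\ref{th:per} will be derived from the following result.

\begin{theorem}\label{th:even}
Let $1\le p\le n/2$ be an integer and $r:=\lfloor n/2\rfloor-p+1$. Let $\la$ be a partition of $nd$ such that $\la_2,\la_3,\ldots$ are even. If
$$
 \ell(\la)\le r^2+1 \quad\mbox{and}\quad d\ge\ell(\la)+\frac{|\la|-\la_1}{p},
$$
then $\la\in S(\Det_n)$.
\end{theorem}

The building blocks are as follows, with $p$ and $r$ as in the theorem.

\begin{lemma}\label{le:block}
Let $\mu$ be a partition with $k$ parts, where $1\le k\le r^2$. If all parts are even and at most $2p$, then $\big(n(k+1)-|\mu|,\mu_1,\ldots,\mu_k\big)\in S(\Det_n)$.
\end{lemma}

\begin{proof}
Put $n_1:=\lfloor n/2\rfloor$ and $n_2:=n-n_1$. The wedge product in both factors makes
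$$
 \cA:=\bigoplus_{j=0}^{n_1}\ {\textstyle\bigwedge^j}\R^{n_1}\ot{\textstyle\bigwedge^j}\R^{n_2}
$$
a commutative algebra. It has the standard basis $e_S\ot e_T$ with $|S|=|T|$. We define an inner product on $\cA$ by declaring this basis orthogonal, with $\|e_S\ot e_T\|^2=(n-2|S|)!/n!$.

The elements $P$ of degree one are the real $n_1$ by $n_2$ matrices, and they satisfy $P^j=j!\sum_{|S|=|T|=j}\det(P_{S,T})\,e_S\ot e_T$. Let $P^+\in M$ have $P$ as its upper right block and zeros elsewhere, and let $P^-$ be the transpose of~$P^+$. The Schur complement and the Cauchy--Binet formula give
$$
 \det(XI+P^++Q^-)=\sum_j(-1)^jX^{n-2j}\sum_{|S|=|T|=j}\det(P_{S,T})\det(Q_{S,T}).
$$
Polarizing in $P$ and $Q$, we obtain for $j,l\le n_1$
\begin{equation}\label{eq:inner}
 D(P_1^+,\ldots,P_j^+,Q_1^-,\ldots,Q_l^-,I,\ldots,I)=(-1)^j\,\langle P_1\cdots P_j,\,Q_1\cdots Q_l\rangle .
\end{equation}

We apply~\eqref{eq:Delta} to the partition $(\mu_0,\mu_1,\ldots,\mu_k)$ with $\mu_0:=\mu_1$, numbering its rows from~$0$. Let $\tau_i$ be the form obtained from $D$ by setting $n-\mu_i$ arguments equal to~$I$. Choose distinct pairs $(u_i,v_i)\in\{0,\ldots,r-1\}^2$ for $1\le i\le k$. For $1\le a\le p$ define elements of $\cA$ by
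$$
 P_{a,0}:=1,\qquad P_{a,i}:=e_{a+u_i}\ot e_{a+v_i}\quad(1\le i\le k).
$$
This is possible since $p+r-1=n_1$. With the convention $1^\pm:=I$, consider the array $y^{2a-1}_i:=P_{a,i}^+$, $y^{2a}_i:=P_{a,i}^-$. The columns $2a-1$ and $2a$ have the same length. Hence \eqref{eq:inner} gives $\Delta(y)=(-1)^{|\mu|/2}\,\|\chi\|^2$, where
$$
 \chi:=\sum_{(\sigma_a)}\ \prod_{a=1}^{\mu_1/2}\sgn(\sigma_a)\ \bigotimes_{i=0}^k\ \prod_{a=1}^{\mu_i/2}P_{a,\sigma_a(i)}\ \in\ \cA^{\ot(k+1)}
$$
and $\sigma_a$ runs over the permutations of $\{i\mid\mu_i\ge2a\}$.

Each term of $\chi$ is zero or a basis vector up to sign, and the term of the identity permutations is nonzero. We claim that no other term gives the same basis vector. Suppose that $(\sigma_a)$ does. Then its tensor factor $i=0$ has degree zero, so $\sigma_a(0)=0$ for all~$a$. For $i\ge1$, the sequence $(a+u_{\sigma_a(i)})_a$ is a rearrangement of the increasing sequence $(a+u_i)_a$. Therefore
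$$
 \sum_{a=1}^{\mu_i/2}a\,(a+u_{\sigma_a(i)})\le\sum_{a=1}^{\mu_i/2}a\,(a+u_i),
$$
with equality only if the two sequences coincide. Both sides have the same sum over $i\ge 1$, because the $\sigma_a$ are permutations. It follows that $u_{\sigma_a(i)}=u_i$, and in the same way $v_{\sigma_a(i)}=v_i$. As the pairs are distinct, all $\sigma_a$ are the identity. This proves the claim, and hence $\Delta(y)\ne0$.

By Lemma~\ref{le:uniform}, $\Delta$ is nonzero at a uniform array $(y_0,\ldots,y_k)$ with $y_0=I$. Now restrict $\Delta$ to the uniform arrays and replace $I$ by the variable $y_0$ in the definition of the~$\tau_i$. The result is a nonzero element of $R$, and it is a highest weight vector of the asserted weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:even}]
Cut the diagram of $(\la_2,\la_3,\ldots)$ into consecutive strips of $2p$ columns, the last of which may be narrower. Each strip $\mu$ satisfies the assumptions of Lemma~\ref{le:block}. If $\mu$ starts in column~$c$, the lemma yields an element of $S(\Det_n)$ of size $n\la'_c$. The sum of these elements agrees with $\la$ below the first row. Denote its size by $nd'$.

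The first strip, if there is one, contributes $\ell(\la)$ to~$d'$. Each further strip contributes at most the average of the $\la'_c$ over the columns of the preceding strip. Hence
$$
 d'\le\ell(\la)+\frac1{2p}\sum_{c\le\la_2}\la'_c
 =\ell(\la)+\frac{|\la|-\la_1+\la_2}{2p}\le d .
$$
Adding $d-d'$ copies of $(n)$ gives~$\la$.
\end{proof}

To pass from multiples to the saturation, we need the group generated by $S(\Det_n)$. As in~\cite{BHI}, we exhibit a triangular set of generators.

\begin{proposition}\label{pro:group}
For $n>2$, the monoid $S(\Det_n)$ generates the group $\{\la\in\Z^N\mid\sum_i\la_i\equiv0\bmod n\}$.
\end{proposition}

\begin{proof}
By~\eqref{eq:BHI}, the group generated by $S(\Det_n)$ contains $(n)$ and $(n-1,1)$. In view of~\eqref{eq:pleth}, it suffices to find, for each $3\le k\le N$, some $\la\in S(\Det_n)$ with $\ell(\la)=k$ and $\la_k=1$.

Consider the space of all $F\in R$ that depend only on $y_1,\ldots,y_k$, are linear in $y_k$, and are unchanged when a linear combination of $y_1,\ldots,y_{k-1}$ is added to~$y_k$. This space is stable under the group $\Gl_{k-1}$ acting on $y_1,\ldots,y_{k-1}$. If it is nonzero, it thus contains a highest weight vector, whose weight is as required. The space contains the functions
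$$
 F=\det\big(D(y_j,x_i,\ldots,x_i)\big)_{1\le i,j\le k},
$$
where $x_1,\ldots,x_k$ are linear combinations of $y_1,\ldots,y_{k-1}$ with fixed coefficients. So it is enough to find matrices $y_1,\ldots,y_k$ for which the $k$ functions $x\mapsto D(y_j,x,\ldots,x)$ are linearly independent on the span $W$ of $y_1,\ldots,y_{k-1}$.

Let $y_1:=I$, let $y_2$ be Hermitian with at least three distinct eigenvalues, and let $y_k:=y_2^2$. Complete these to $k$ linearly independent Hermitian matrices. Suppose that $y$ lies in their span and $D(y,x,\ldots,x)=0$ for all $x\in W$. For invertible $x$ we have $nD(y,x,\ldots,x)=\det(x)\tr(x^{-1}y)$. Taking $x=I-\e w$ and expanding in~$\e$, we get $\tr(wy)=\tr(w^2y)=0$ for all $w\in W$. Hence $\tr(y_jy)=0$ for all $j\le k$. The matrix $(\tr(y_iy_j))$ is positive definite, so $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $2\le k\le n^2/(13\log_2n)^4$, so that $n\ge169\sqrt{k}\,(\log_2n)^2$. Let $b$ be minimal with $4^b\ge k$. Then $2^b<2\sqrt k$ and $b+1\le\log_2(4\sqrt{k})\le\log_2n$. Hence $80(b+1)^22^b\le n$, and Theorem~\ref{th:rect} gives $k\times\lcm(2,n)\in S(\Det_n)$. This also holds for $k=1$. Since $\lcm(2,n)\cdot\la$ is a sum of such rectangles with $k\le\ell(\la)$, the first assertion follows. The second one then follows from Proposition~\ref{pro:group}.
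\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:per}]
Let $\la\in S(\Per_{n,m})$ have the size $nd$. We apply Theorem~\ref{th:even} to $2\la$ with $p=2m$. As $n\ge 6m$, we have $r>m$. By \eqref{eq:pleth} and~\eqref{eq:KL},
$$
 \ell(2\la)\le m^2+1\le r^2+1 \quad\mbox{and}\quad
 \ell(2\la)+\frac{2(|\la|-\la_1)}{2m}\le 2d .
$$
Hence $2\la\in S(\Det_n)$, and $\la\in\Sat(S(\Det_n))$ by Proposition~\ref{pro:group}.
\end{proof}

\begin{remark}\label{re:opt}
The factor in Theorem~\ref{th:main} cannot be lowered. Suppose that $s\la\in S(\Det_n)$ for $\la=(1)$ and $\la=(1,1)$. The first condition forces $n$ to divide~$s$. If $n$ is odd, the second one excludes $s=n$, because only partitions with even parts occur in $\Sym^2\Sym^n\C^{N}$. So $s\ge\lcm(2,n)$. Even if we admit only partitions whose size is divisible by~$n$, the example $\la=n\times1$ and \eqref{eq:pleth} show that $s\ge n$ is necessary.
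\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem{AT} N.~Alon and M.~Tarsi. Colorings and orientations of graphs. {\em Combinatorica} 12 (1992).

\bibitem{AY} A.~Amanov and D.~Yeliussizov. Fundamental invariants of tensors, Latin hypercubes, and rectangular Kronecker coefficients. arXiv:2202.11059.

\bibitem{Beh} F.~A.~Behrend. On sets of integers which contain no three terms in arithmetical progression. {\em Proc. Nat. Acad. Sci. USA} 32 (1946).

\bibitem{BCI} P.~B\"urgisser, M.~Christandl, and C.~Ikenmeyer. Even partitions in plethysms. {\em J. Algebra} 328 (2011).

\bibitem{BHI} P.~B\"urgisser, J.~H\"uttenhain, and C.~Ikenmeyer. Permanent versus determinant: not via saturations. {\em Proc. Amer. Math. Soc.} 145 (2017).

\bibitem{BI} P.~B\"urgisser and C.~Ikenmeyer. Fundamental invariants of orbit closures. {\em J. Algebra} 477 (2017). arXiv:1511.02927.

\bibitem{BIP} P.~B\"urgisser, C.~Ikenmeyer, and G.~Panova. No occurrence obstructions in geometric complexity theory. {\em J. Amer. Math. Soc.} 32 (2019). arXiv:1604.06431.

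\bibitem{BLMW} P.~B\"urgisser, J.~M.~Landsberg, L.~Manivel, and J.~Weyman. An overview of mathematical issues arising in the geometric complexity theory approach to $\mathrm{VP}\ne\mathrm{VNP}$. {\em SIAM J. Comput.} 40 (2011).

\bibitem{FH} W.~Fulton and J.~Harris. {\em Representation Theory}. Springer, 1991.

\bibitem{Howe} R.~Howe. $(\Gl_n,\Gl_m)$-duality and symmetric plethysm. {\em Proc. Indian Acad. Sci. Math. Sci.} 97 (1987).

\bibitem{IP} C.~Ikenmeyer and G.~Panova. Rectangular Kronecker coefficients and plethysms in geometric complexity theory. {\em Adv. Math.} 319 (2017). arXiv:1512.03798.

\bibitem{KL} H.~Kadish and J.~M.~Landsberg. Padded polynomials, their cousins, and geometric complexity theory. {\em Comm. Algebra} 42 (2014).

\bibitem{Kum} S.~Kumar. A study of the representations supported by the orbit closure of the determinant. {\em Compos. Math.} 151 (2015). arXiv:1109.5996.

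\bibitem{LMR} J.~M.~Landsberg, L.~Manivel, and N.~Ressayre. Hypersurfaces with degenerate duals and the geometric complexity theory program. {\em Comment. Math. Helv.} 88 (2013).

\bibitem{MS1} K.~Mulmuley and M.~Sohoni. Geometric complexity theory I. {\em SIAM J. Comput.} 31 (2001).

\bibitem{MS2} K.~Mulmuley and M.~Sohoni. Geometric complexity theory II. {\em SIAM J. Comput.} 38 (2008).

\bibitem{OAI} OpenAI. A cubic lower bound for border determinantal complexity of the permanent. Preprint, September 2026, github.com/openai/math.

\bibitem{Str} V.~Strassen. Relative bilinear complexity and matrix multiplication. {\em J. Reine Angew. Math.} 375/376 (1987).

\bibitem{Val} L.~G.~Valiant. Completeness classes in algebra. In {\em Proc. 11th ACM Symposium on Theory of Computing}, 1979.

\end{thebibliography}
}

\end{document}
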